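\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Kazhdan--Lusztig polynomials detect equisingularity in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\le w\le v$ in $S_n$. We prove that $P_{u,v}=P_{w,v}$ if and only if the Schubert variety $X_v$ has isomorphic Zariski neighborhoods at $u$ and $w$. The case $w=v$ is Deodhar's theorem that rationally smooth points are smooth. We also determine when this happens, both by a rule on permutation matrices and by a condition on the abstract poset $[u,v]$.
\end{abstract}
\maketitle

\section{Introduction}

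For $u\le v$ in $S_n$, the \emph{Kazhdan--Lusztig polynomial} $P_{u,v}(q)$ records the local intersection cohomology of the complex Schubert variety $X_v$ at the point $u$ \cite{KL1,KL2}. The Combinatorial Invariance Conjecture of Lusztig and Dyer asserts that it depends only on the poset $[u,v]$. Barkley and Gaetz \cite{BG} proved invariance of the $R$-polynomials of elementary intervals, using the hypercube decompositions of \cite{BBDVW}. A proof of the full conjecture has since been released by OpenAI \cite{OAI}.

We study a question in the opposite direction: how much of the singularity does $P_{u,v}$ retain? Deodhar \cite{Deo} showed that $P_{u,v}=1$ only when $X_v$ is smooth at $u$. Other polynomials need not determine a singularity. For instance, the cones over $\mathbb P^1\times\mathbb P^k$ for $k\ge1$ all give $1+q$. Our main theorem says that nothing is lost when one moves along Bruhat order in a fixed Schubert variety.

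\begin{theorem}\label{thm:main}
For $u\le w\le v$ in $S_n$, the following are equivalent.
\begin{enumerate}
\item $P_{u,v}(1)=P_{w,v}(1)$.
\item $P_{u,v}(q)=P_{w,v}(q)$.
\item The germs $(X_v,u)$ and $(X_v,w)$ are homeomorphic.
\item There is an isomorphism between Zariski neighborhoods of $u$ and $w$ in $X_v$ which sends $u$ to $w$.
\end{enumerate}
\end{theorem}

Thus the equality of two integers forces every local invariant to agree at $u$ and $w$. This includes the multiplicity, the tangent cone, the Cohen--Macaulay type, and intersection cohomology with integral or modular coefficients.

The proof identifies all cases of equality. Draw $x\in S_n$ as $n$ \emph{dots} $(k-\frac12,\,x(k)-\frac12)$ in the square $[0,n]^2$, with the first coordinate increasing to the south and the second to the east. Write $c<c'$ if $c$ is strictly northwest of $c'$, and $(c,c')$ for the open box between them. For a lattice point $c$, let $r_x(c)$ be the number of dots $d<c$ of $x$. An edge $x\to y$ of the Bruhat graph is given by two dots $p<q$ of $x$, which are replaced in $y$ by the other two corners of their box.

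\begin{definition}\label{def:window}
Let $x\le v$. A lattice point $c$ is \emph{tight} if $r_x(c)=r_v(c)$. A \emph{window} for $x\le v$ is a box $(a,b)$ such that $a$ and $b$ are tight and the box contains no two dots $d<d'$ of $v$. An edge $x\to y$ \emph{lies in} a window if both of its dots do.
\end{definition}

Let $X_y^\circ$ be the Schubert cell of $y$, and let $X_{x,v}$ be the intersection of $X_v$ with the opposite cell through $x$.

\begin{theorem}\label{thm:edge}
For an edge $x\to y$ with $y\le v$, the following are equivalent.
\begin{enumerate}[(a)]
\item $P_{x,v}(1)=P_{y,v}(1)$.
\item The edge lies in a window.
\item Some automorphism of the variety $X_{x,v}$ sends $x$ into $X_y^\circ$.
\item The edge belongs to a parallel system of $[x,v]$.
\end{enumerate}
\end{theorem}

A \emph{parallel system} is a set of edges that can be carried across diamonds (see Definition~\ref{def:parallel}). The notion depends only on the abstract poset.

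\begin{example}\text{}
\begin{enumerate}
\item Points on the boundary of the square are tight. So if $v(k)>v(k+1)$, then rows $k$ and $k+1$ form a window, and similarly for columns. These windows give the classical rule $P_{x,v}=P_{xs,v}$ for a descent $s$ of $v$, and its left-handed version.
\item Let $x=132465$ and $v=341562$. Every left or right descent of $v$ is already one of $x$, so the classical rule cannot raise $x$. However, the box with corners $(3,1)$ and $(6,5)$ is a window, and it contains the edge from $x$ to $y=132564$. Here $P_{x,v}=P_{y,v}=1+q$.
\end{enumerate}
\end{example}

\begin{corollary}\label{cor:strata}
Let $u\le v$ in $S_n$.
\begin{enumerate}[(i)]
\item The set $\{w\in[u,v]\mid P_{w,v}=P_{u,v}\}$ is an interval $[u,\hat u]$, and $X_{\hat u}$ is smooth at $u$.
\item The element $\hat u$ can be found in time polynomial in $n$.
\item We have $\hat u\ne u$ if and only if $X_{u,v}\cong Y\times\mathbb A^1$ for some variety $Y$.
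\end{enumerate}
\end{corollary}

The case $w=v$ of these questions has a long history. Carrell and Peterson \cite{Car} characterized $P_{u,v}=1$ through the Bruhat graph, and Peterson extended Deodhar's theorem to simply-laced types \cite{CK}. The singular locus of $X_v$ was determined in \cite{BW,Cor,KLR,Man}, and we follow \cite{BW} in working with the difference $r_x-r_v$.

For general $w$, the inequality $P_{u,v}\ge P_{w,v}$ is due to Irving \cite{Irv} and Braden--MacPherson \cite{BM}. The closest work on the case of equality that we know is by Kobayashi \cite{Kob}, who showed that the inequality is strict along at least one edge out of each rationally singular point. Special matchings \cite{BCM}, recently studied for all intervals of $S_n$ by Caselli and Marietti \cite{CM1,CM2}, are a poset-theoretic substitute for descents. Parallel systems are modelled on them and on the diamond operations of \cite{BG}.

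Our main external input is the positivity theorem of Billey and Braden \cite{BiB}. We do not use \cite{OAI}, and we do not settle the hypercube conjectures of \cite{BG,BBDVW}.

Section~\ref{sec:prelim} collects background. Section~\ref{sec:windows} builds an action of the additive group from a window. Section~\ref{sec:nowindow}, the main part of the proof, shows that $P_{x,v}(1)$ drops along every edge that lies in no window. Section~\ref{sec:parallel} treats parallel systems and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

General references are \cite{BjB,Ful}.

\subsection{Bruhat order}
We order points of the square coordinatewise, with meet $\wedge$ and join $\vee$. As above, $<$ means strict inequality in both coordinates.

We have $x\le w$ if and only if $r_x\ge r_w$. The edge given by $p<q$ lowers the rank function by one on $(p,q)$ and changes it nowhere else. Hence, for $x\le v$, the edge ends in $[x,v]$ exactly when $(p,q)$ contains no tight point.

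Write $\Gamma(u,v)$ for the Bruhat graph on $[u,v]$. As an unlabelled directed graph it is determined by the poset \cite{Dye}.

If $x\le w$ have some dots in common, then deleting these dots leaves two comparable permutations, by the rank criterion. So there is a directed path from $x$ to $w$ which never moves the common dots.

Let $N_w(a,c)$ be the number of dots of $w$ in $(a,c)$, and put $\delta_w=r_x-r_w$. If $a<c$ are lattice points and $c',c''$ are the other two corners of their box, inclusion--exclusion gives
\begin{equation}\label{eq:count}
\delta_w(a)+\delta_w(c)-\delta_w(c')-\delta_w(c'')=N_x(a,c)-N_w(a,c).
\end{equation}
Transposing the square, or rotating it by a half turn, preserves Bruhat order and is compatible with $\delta_w$. We use both symmetries freely.

\subsection{Schubert varieties}
Let $E_\bullet$ be the standard flag of $\mathbb C^n$. For a flag $F_\bullet$ and a lattice point $c=(r,s)$, write $F_c=F_r$ and $E_c=E_s$. Then $X_v$ is defined by $\dim (F_c\cap E_c)\ge r_v(c)$ for all $c$.

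A flag lies in $X_v^\circ$ if and only if there is a basis $(f_d)$, indexed by the dots of $v$, with the following property. For every $c$, the $f_d$ with $d$ north of $c$ span $F_c$, and those with $d$ west of $c$ span $E_c$. The tangent space of $X_v^\circ$ at such a flag is $(\mathfrak b_E+\mathfrak b_F)/\mathfrak b_F$, where $\mathfrak b_E,\mathfrak b_F\subset\mathfrak{gl}_n$ are the stabilizers of the two flags.

For a dot $d$ of $x$, let $e_d$ be the standard basis vector of its column. The opposite cell $U_x$ is identified with the group of matrices $g=(g_{dd'})$, indexed by the dots of $x$, with $g_{dd}=1$ and with $g_{dd'}=0$ unless $d\le d'$. The space $F_c$ is spanned by the rows $g_d=\sum_{d'}g_{dd'}e_{d'}$ with $d$ north of $c$.

The variety $X_{x,v}=X_v\cap U_x$ is irreducible, and the transverse intersection $X_v^\circ\cap U_x$ is open and dense in it. The inclusion of $X_{x,v}$ extends to an isomorphism from $X_{x,v}\times\mathbb A^{\ell(x)}$ onto an open subset of $X_v$ \cite[Lemma~A4]{KL1}.

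\subsection{Kazhdan--Lusztig polynomials}
By \cite{KL2} and the topological invariance of intersection cohomology \cite{GM}, the polynomial $P_{u,v}$ depends only on the homeomorphism type of the germ $(X_v,u)$. It is nonzero exactly when $u\le v$. We need two more results.

\begin{theorem}[\cite{Irv,BM}]\label{thm:mono}
If $u\le w$, then $P_{u,v}\ge P_{w,v}$ coefficientwise.
\end{theorem}

Let $K_1,\dots,K_m$ be disjoint sets of rows and let $W'=S_{K_1}\times\dots\times S_{K_m}$. For $w$ in a coset $xW'$, let $\bar w\in\prod_iS_{|K_i|}$ be the tuple of patterns of $w$ in these sets of rows.

\begin{theorem}[Billey--Braden \cite{BiB}]\label{thm:BB}
For each $v$ there are integers $m_z\ge0$, indexed by $z\in xW'$, such that
\[
P_{w,v}(1)=\sum_{z\in xW'}m_zP_{\bar w,\bar z}(1)\qquad\text{for all }w\in xW'.
\]
\end{theorem}

This is the identity from which the main inequality of \cite{BiB} is derived. The $m_z$ are the multiplicities in a hyperbolic localization \cite{Bra} of the intersection cohomology complex of $X_v$.

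\section{Windows and additive group actions}\label{sec:windows}

\begin{proposition}\label{prop:flow}
Let $x\le v$, and let $x\to y$ be an edge whose dots $p<q$ lie in a window. Then $y\le v$, and there is an algebraic action $(\phi_z)_{z\in\mathbb C}$ of the additive group on $X_{x,v}$ such that $\phi_z$ adds $z$ to the coordinate $g_{pq}$ and $\phi_z(x)\in X_y^\circ$ for $z\neq0$.
\end{proposition}

\begin{proof}
For $g\in U_x$ and a lattice point $c$, consider three groups of vectors:
\[
e_d\quad(d\text{ west of }c),\qquad g_d\quad(d\text{ northeast of }c),\qquad e_d\quad(d>c).
\]
They are the rows of a matrix in $U_x$, so they form a basis, which we call the $c$-basis. The first two groups lie in $F_c+E_c$. If $c=(r,s)$, these two groups contain $r+s-r_x(c)$ vectors. So they span $F_c+E_c$ whenever $c$ is tight and $g\in X_{x,v}$.

Let $(a,b)$ be the window. Define the linear form $\kappa$ to be the coefficient of $e_p$ in the $a$-basis. Define the vector $\rho$ by expanding $g_q$ in the $b$-basis and keeping the terms from the first group. For $g\in X_{x,v}$ the previous paragraph gives
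\begin{equation}\label{eq:support}
\kappa(F_a+E_a)=0,\qquad \rho\in F_b\cap E_b.
\end{equation}

By triangularity, $\kappa(g_d)$ vanishes unless $d\le p$, and $\kappa(g_p)=1$. These values are polynomials in the entries $g_{dd'}$ with $d'\le p$. Likewise, the coefficient of $e_{d'}$ in $\rho$ vanishes unless $d'\ge q$, and it is $1$ for $d'=q$. These coefficients are polynomials in the entries $g_{dd'}$ with $d\ge q$.

Let $\phi_z(g)$ be the matrix with rows
\[
g_d+z\,\kappa(g_d)\,\rho .
\]
Only entries $g_{dd'}$ with $d\le p$ and $d'\ge q$ change, and neither $\kappa(g_d)$ nor $\rho$ depends on these. So $\phi$ is an action of the additive group on $U_x$, and $\phi_z$ adds $z$ to $g_{pq}$. Its generating vector field is given at $g$ by the endomorphism $\rho\otimes\kappa$.

Now let $g\in X_v^\circ\cap U_x$, with adapted basis $(f_d)$. By \eqref{eq:support}, $\rho\otimes\kappa$ is a linear combination of the maps $f_{d'}\otimes f_d^*$, where $d>a$ and $d'<b$ are dots of $v$. We cannot have $d<d'$, since both dots would then lie in the window. So $d'$ is weakly north or weakly west of $d$, and $f_{d'}\otimes f_d^*$ lies in $\mathfrak b_F$ or in $\mathfrak b_E$. The vector field is therefore tangent to a dense open subset of $X_{x,v}$, and the action preserves $X_{x,v}$.

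Finally, $\phi_z(x)$ differs from the identity matrix only in the entry $g_{pq}=z$. For $z\ne0$ this point lies in $X_y^\circ$, which also shows that $y\le v$.
\end{proof}

\section{Edges that lie in no window}\label{sec:nowindow}

Throughout this section we fix $x\le v$ and dots $p<q$ of $x$ which lie in no common window. We will find an element of $[x,v]$ at which the edge is blocked in the following sense.

\begin{proposition}\label{prop:block}
There is a $t\in[x,v]$ having dots $p_1,\dots,p_\mu$ and $q_1,\dots,q_\nu$ with the following properties.
\begin{enumerate}
\item[(B1)] Each list runs from northeast to southwest, and $\bigvee_\alpha p_\alpha=p$ and $\bigwedge_\beta q_\beta=q$.
\item[(B2)] Form $t^\flat$ from $t$ by replacing the $p_\alpha$ with $p$ and the dots $p_\alpha\wedge p_{\alpha+1}$, and the $q_\beta$ with $q$ and the dots $q_\beta\vee q_{\beta+1}$. Then $x\le t^\flat\le t$.
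\item[(B3)] Every box $(p_\alpha,q_\beta)$ contains a lattice point at which $r_t=r_v$.
\end{enumerate}
\end{proposition}

We first explain why this suffices.

\begin{corollary}\label{cor:drop}
If $x\to y$ is the edge given by $p<q$, then $P_{x,v}(1)>P_{y,v}(1)$.
\end{corollary}

\begin{proof}
For $w$ having the dots $p$ and $q$, let $w\to w^+$ be the edge they give. Put $D(w)=P_{w,v}(1)-P_{w^+,v}(1)$.

Suppose that an edge $w\to w_1$ moves neither $p$ nor $q$. Then $\{w,w^+,w_1,w_1^+\}$ is a coset of $S_2\times S_2$, and Theorem~\ref{thm:BB} gives
\[
D(w)=m_w+m_{w_1}\ge m_{w_1}=D(w_1).
\]
By (B2) there is a path of such edges from $x$ to $t^\flat$. Hence $D(x)\ge D(t^\flat)$.

Now apply Theorem~\ref{thm:BB} to the coset $tS_K$, where $K$ is the set of rows of the $p_\alpha$ and $q_\beta$. By (B1), $\bar t$ is the longest element of $S_\mu\times S_\nu\subset S_{\mu+\nu}$. The edges out of $t$ in this coset are given by the pairs $p_\alpha<q_\beta$, and by (B3) they all leave $[x,v]$. So if $\bar z>\bar t$, then $z\not\le v$ and $m_z=0$. It follows that $m_t=P_{t,v}(1)>0$.

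The pattern of $t^\flat$ lies in $S_\mu\times S_\nu$ and that of $(t^\flat)^+$ does not. So the term $z=t$ contributes $m_t$ to $D(t^\flat)$. All other terms contribute nonnegatively by Theorem~\ref{thm:mono}.
\end{proof}

We construct $t$ by lowering $v$ one edge at a time, while keeping the rank function fixed on a suitable set of points.

\subsection{Admissible permutations}
Let $a_1,\dots,a_k$ be the maximal tight points $<p$, listed from northeast to southwest. Since boundary points are tight, $a_1$ is half a unit west of the column of $p$, and $a_k$ is half a unit north of its row. Let $\Omega$ be the set of lattice points $c<p$ such that $c\not\le a_j$ for all $j$.

Symmetrically, let $b_1,\dots,b_l$ be the minimal tight points $>q$. Let $\Omega'$ be the set of lattice points $c>q$ such that $c\not\ge b_h$ for all $h$.

Call $w\in[x,v]$ \emph{admissible} if $\delta_w>0$ on $\Omega\cup\Omega'$. Then $v$ is admissible, and $\delta_w$ vanishes at every $a_j$ and $b_h$. Write $Q_j$ for the set of dots $d>a_j$ of $w$.

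\begin{lemma}\label{lem:basic}
Let $w$ be admissible.
\begin{enumerate}[(i)]
\item Every box $(a_j,b_h)$ contains at least two dots of $w$.
\item The dot of $w$ in the column just east of $a_j$ lies in $Q_j$, and so does the dot in the row just south of $a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $N_w(a_j,b_h)\ge N_x(a_j,b_h)\ge2$, which is (i).

For (ii), suppose that the dot of $w$ in that column is north of $a_j$, and let $c=a_j+(0,1)$. Since $\delta_w(a_j)=0$ and $\delta_w(c)\ge0$, the dot of $x$ in the column is also north of $a_j$, and $\delta_w(c)=0$. In particular this is not the column of $p$, so $c<p$. By maximality of $a_j$ we have $c\in\Omega$, contradicting admissibility. The statement for rows follows by transposition.
\end{proof}

Suppose that $d,d'\in Q_j$, that $d$ is northeast of $d'$, and that no dot of $Q_j$ is $<d\vee d'$. The \emph{exchange at $a_j$} replaces $d$ and $d'$ by $d\wedge d'$ and $d\vee d'$. It raises $r_w$ by one on the box $(d\wedge d',d\vee d')$. Every lattice point $c$ of this box satisfies
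\begin{equation}\label{eq:empty}
c>a_j\quad\text{and}\quad N_w(a_j,c)=0.
\end{equation}

\begin{lemma}\label{lem:adm}
An exchange takes an admissible permutation to an admissible permutation.
\end{lemma}

\begin{proof}
Let $c$ satisfy \eqref{eq:empty}. We must show that $\delta_w(c)\ge1$, and that $\delta_w(c)\ge2$ if $c\in\Omega\cup\Omega'$. Let $c'$ and $c''$ be the northeast and southwest corners of $(a_j,c)$. By \eqref{eq:count},
\[
\delta_w(c)=N_x(a_j,c)+\delta_w(c')+\delta_w(c'').
\]
If $c$ is west of $p$, then $c'\in\Omega$. If $c$ is north of $p$, then $c''\in\Omega$. If neither holds, then $p\in(a_j,c)$. So $\delta_w(c)\ge1$ in all cases.

If $c\in\Omega$, then both $c'$ and $c''$ lie in $\Omega$. If $c\in\Omega'$, then both $p$ and $q$ lie in $(a_j,c)$. Either way $\delta_w(c)\ge2$.
\end{proof}

\subsection{Full sets of points}
A set $C$ of lattice points is \emph{full at $a_j$} for $w$ if $N_w(a_j,c)>0$ for every $c\in C$ with $c>a_j$. It is \emph{full at $b_h$} if $N_w(c,b_h)>0$ for every $c\in C$ with $c<b_h$. We use the same words for single points.

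\begin{lemma}\label{lem:points}
There is a set $C$ which meets every box $(a_j,b_h)$ and which is full for $v$ at every $a_j$ and every $b_h$.
\end{lemma}

\begin{proof}
No box $(a_j,b_h)$ is a window, so each contains dots $d<d'$ of $v$. It is enough to find a lattice point of $(d,d')$ which is full at all the $a$'s and $b$'s.

The point $d+(\frac12,\frac12)$ is full at all the $a$'s. Let $c$ be a maximal lattice point of $(d,d')$ with this property. Suppose that $c$ is not full at some $b\in\{b_1,\dots,b_l\}$, so that $c<b$ and $N_v(c,b)=0$. Then $d'\not<b$. By symmetry we may assume that $d'$ is east of $b$.

Move $c$ due east to the point $c^*$ directly north of $b$. This point still lies in $(d,d')$. By maximality of $c$, there is an $a\in\{a_1,\dots,a_k\}$ with $a<c^*$ and $N_v(a,c^*)=0$. Since $c$ is full at $a$, the point $a$ is not west of $c$. Every dot in $(a,b)$ therefore lies in $(a,c^*)$ or in $(c,b)$. So $N_v(a,b)=0$, contradicting Lemma~\ref{lem:basic}(i).
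\end{proof}

The next lemma lets us treat the two ends of the edge one after the other.

\begin{lemma}\label{lem:decouple}
Let $w$ be admissible and let $C$ be full at $a_j$. An exchange at $a_j$ does not change $r_w$ on $C$. If $C$ is full at $b_h$ before the exchange, it is so afterwards.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:empty}. For the second, suppose that exchanging $d$ and $d'$ empties a box $(c,b_h)$ with $c\in C$. By symmetry, assume that the box contained the northeastern dot $d$. It contains neither new dot, so $d'$ is west of $c$ and south of $b_h$. In particular $a_j$ is west of $c$.

By Lemma~\ref{lem:basic}(i), there is a dot $o\ne d$ of $w$ in $(a_j,b_h)$. It is north of $d'$ and is not $<d\vee d'$, so it is east of $d$. Since $o\notin(c,b_h)$, it is north of $c$. Thus $a_j<c$. By fullness there is a dot in $(a_j,c)$. That dot is $<d\vee d'$, contrary to the definition of an exchange.
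\end{proof}

\subsection{Moving the dots into place}

\begin{lemma}\label{lem:sweep}
Let $w$ be admissible and let $C$ be full for $w$ at every $a_j$. Let $B$ be a set of points such that $C$ meets $(a_j,b)$ for all $j$ and all $b\in B$. Then there is a sequence of exchanges, each made at an $a_j$ at which $C$ is currently full, which produces dots $p_1,\dots,p_\mu$ such that:
\begin{enumerate}[(i)]
\item they run from northeast to southwest and have join $p$;
\item the lattice points of each box $(p_\alpha\wedge p_{\alpha+1},\,p)$ lie in $\Omega$;
\item $C$ meets $(p_\alpha,b)$ for all $\alpha$ and all $b\in B$.
\end{enumerate}
No dot of $w$ belonging to $B$ is moved.
\end{lemma}

\begin{proof}
We work in stages. A stage has an index $j$, initially $1$. During it we keep $C$ full at $a_i$ for all $i\ge j$, and we exchange only at these points. By Lemma~\ref{lem:adm}, the current permutation is always admissible.

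Let $m$ be the current dot in the column just east of $a_j$. By Lemma~\ref{lem:basic}(ii) it is a minimal element of $Q_j$. We move $m$ north as long as one of two cases occurs.

\emph{Case 1: $C$ misses $(m,b)$ for some $b\in B$.} Fix such a $b$. Let $i_0\ge j$ be the largest index such that $m$ is minimal in $Q_{i_0}$ and $(a_{i_0},b)$ contains a dot north of $m$. The index $j$ qualifies. Indeed, a point $c\in C\cap(a_j,b)$ is east of $m$, hence north of $m$, and $(a_j,c)$ contains a dot.

\emph{Case 2: Case 1 does not occur, and $m$ is south of $p$.} Let $i_0\ge j$ be the largest index such that $m$ is minimal in $Q_{i_0}$. By Lemma~\ref{lem:basic}(ii), $Q_{i_0}$ contains a dot north of $m$.

In either case, let $d$ be the westernmost dot of $Q_{i_0}$ north of $m$. It is east of $m$, and in Case 1 it is west of $b$. No dot of $Q_{i_0}$ is $<d\vee m$, so we may exchange $d$ and $m$ at $a_{i_0}$.

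We check that $C$ stays full at each $a_i$ with $i\ge j$. Let $c\in C$ with $c>a_i$. Before the exchange, choose a minimal element $o$ of $Q_i$ with $o<c$. If $o\notin\{d,m\}$, it is still there afterwards. If $o=d$, or if $o=m$ and $i\le i_0$, then $a_i$ is north of $d$ and west of $m$. In that case $d\wedge m\in(a_i,c)$.

It remains to treat $o=m$ with $i>i_0$. This happens only in Case 1, and then $c\not<b$. If $c$ is not west of $b$, then $d\vee m\in(a_i,c)$.

Otherwise $c$ is not north of $b$. Choose $c'\in C\cap(a_i,b)$ and, before the exchange, a dot $o'\in(a_i,c')$. By maximality of $i_0$, the dot $o'$ is not north of $m$, so $c'$ is south of $m$. Since $C$ misses $(m,b)$, the point $c'$ is west of $m$. Hence $o'$ is west of $m$ and north of $b$. So $o'$ is not moved, and it lies in $(a_i,c)$. This proves that fullness is preserved.

Each exchange moves $m$ north, so eventually neither case occurs. We then take $m$ as the next dot $p_\alpha$. It satisfies (iii), and $p_\alpha\le p$. If it is in the row of $p$, we stop. Otherwise we begin a new stage, whose index $j'$ is the least one with $a_{j'}$ south of $p_\alpha$. Later exchanges involve only dots south of $a_{j'}$, so they do not move $p_\alpha$.

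The dot $p_1$ is in the column of $p$, and $p_{\alpha+1}$ is southwest of $p_\alpha$. This gives (i). A point $c>p_\alpha\wedge p_{\alpha+1}$ is south of $a_i$ for $i<j'$ and east of $a_i$ for $i\ge j'$. This gives (ii).

Finally, suppose that $b\in B$ is a dot and that $C$ is full at $a_i$. Since $C$ meets $(a_i,b)$, the dot $b$ is not minimal in $Q_i$. So no exchange at $a_i$ moves it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Take $C$ from Lemma~\ref{lem:points}, and apply Lemma~\ref{lem:sweep} to $v$ with $B=\{b_1,\dots,b_l\}$. This produces the dots $p_\alpha$. By Lemma~\ref{lem:decouple}, $C$ is still full at every $b_h$.

We can therefore apply Lemma~\ref{lem:sweep} again, rotated by a half turn, with $B=\{p_1,\dots,p_\mu\}$. This produces the dots $q_\beta$ and does not move the $p_\alpha$. Let $t$ be the resulting admissible permutation. Property (B1) holds after reversing the second list. The rank function has never changed on $C$, so (B3) holds.

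For (B2), compare the number of $p_\alpha$ below a lattice point $c$ with the number of their replacements below $c$. The two sets of dots use the same rows and columns, so the numbers agree if $c$ is south or east of $p$.

If $c<p$, suppose that $p_1,\dots,p_A$ are the dots north of $c$ and $p_{A'},\dots,p_\mu$ are those west of $c$. Here $A<\mu$ and $A'>1$. The two numbers are $\max(A-A'+1,0)$ and $\max(A-A'+2,0)$. So the replacement raises the rank by one on the union of the boxes $(p_\alpha\wedge p_{\alpha+1},p)$, and nowhere else. This union lies in $\Omega$.

The same holds for the $q_\beta$ and $\Omega'$. The sets $\Omega$ and $\Omega'$ are disjoint and $\delta_t>0$ on both. Hence $r_t\le r_{t^\flat}\le r_x$.
\end{proof}

\section{Parallel systems}\label{sec:parallel}

As in \cite{BG}, a \emph{diamond} consists of four distinct vertices with edges $x\to y\to y'$ and $x\to x'\to y'$. Call distinct edges $x\to y$ and $x\to x'$ \emph{independent} if no directed path of length two joins $y$ and $x'$.

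\begin{definition}\label{def:parallel}
A set $\mathcal M$ of edges of $\Gamma(u,v)$ is a \emph{parallel system} of $[u,v]$ if it has the following property. Whenever $x\to y$ is in $\mathcal M$ and $x\to x'$ is an edge of $\Gamma(u,v)$ independent of it, the two edges extend to a diamond whose edge $x'\to y'$ is in $\mathcal M$.
\end{definition}

Let $p<q$ be the dots of $x\to y$. Two edges at $x$ lie in a coset of $S_2\times S_2$ or of $S_3$. Inspecting these groups shows that, up to a half turn, an independent edge $x\to x'$ is of one of three kinds.
\begin{enumerate}
\item[(D1)] It moves neither $p$ nor $q$. There is one diamond, and $x'\to y'$ is given by $p<q$.
\item[(D2)] It is given by $d<p$. There are two diamonds. In each, $x'\to y'$ is given by $q$ and one of the two new dots, and both choices occur.
\item[(D3)] It is given by $p<d$, with $d$ incomparable to $q$. There is one diamond, and $x'\to y'$ is given by $p'<q$ for a new dot $p'\ge p$.
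\end{enumerate}

\begin{proposition}\label{prop:parallel}
The edges of $\Gamma(u,v)$ which lie in windows form the largest parallel system of $[u,v]$.
\end{proposition}

\begin{proof}
Let $x\to y$ lie in the window $(a,b)$, and let $x\to x'$ be independent of it, with $x'\le v$. Since $r_x\ge r_{x'}\ge r_v$, the box $(a,b)$ is also a window for $x'\le v$. In cases (D1) and (D3) it contains $x'\to y'$. In case (D2) the tight point $a$ is not in $(d,p)$, so $d$ is south or east of $a$. One of the two new dots then lies in the window. In all cases $y'\le v$, by Proposition~\ref{prop:flow}. So these edges form a parallel system.

Conversely, suppose that a parallel system $\mathcal M$ contains an edge at $x$, given by $p<q$, which lies in no window. Take $t$ from Proposition~\ref{prop:block}. Applying (D1) along a path from $x$ to $t^\flat$ shows that $\mathcal M$ contains the edge at $t^\flat$ given by $p<q$.

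Now pass from $t^\flat$ to $t$. For $\alpha=1,\dots,\mu-1$ in turn, use the edge given by $p_\alpha\wedge p_{\alpha+1}$ and the current dot in the row of $p$. Then do the same at $q$, rotated by a half turn. Each step is of kind (D1) or (D2) relative to the edge being carried along. We conclude that $\mathcal M$ contains an edge at $t$ given by some $p_\alpha<q_\beta$. By (B3) this edge is not in $\Gamma(u,v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Corollary~\ref{cor:drop} gives (a)$\Rightarrow$(b), Proposition~\ref{prop:flow} gives (b)$\Rightarrow$(c), and Proposition~\ref{prop:parallel} gives (b)$\Leftrightarrow$(d).

An automorphism as in (c) extends to the open subset $X_{x,v}\times\mathbb A^{\ell(x)}$ of $X_v$. The Borel group acts on $X_v$ and is transitive on $X_y^\circ$. So there is an isomorphism of Zariski neighborhoods in $X_v$ sending $x$ to $y$. This implies (a).
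\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) follow from Section~\ref{sec:prelim}. Assume (1), and choose a directed path from $u$ to $w$. By Theorem~\ref{thm:mono}, each of its edges satisfies Theorem~\ref{thm:edge}(a). Composing the isomorphisms from the previous proof gives (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
The set $S$ in (i) is an order ideal of $[u,v]$, by Theorem~\ref{thm:mono}. Let $Z\subset X_v$ be the set of points whose local intersection cohomology has Poincar\'e polynomial $P_{u,v}$. Near any $w\in S$, the set $Z$ is the union of the $X_{w'}$ with $w\le w'\in S$. In particular $Z$ is smooth at a maximal element of $S$.

The isomorphisms of Theorem~\ref{thm:main} preserve $Z$, so $Z$ is smooth at $u$. Hence $S$ has a single maximal element $\hat u$, and $X_{\hat u}$ is smooth at $u$.

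For (ii), start at $u$ and follow edges lying in windows until none remains. By (i) and Theorem~\ref{thm:edge}, this ends at $\hat u$. There are at most $\binom n2$ steps, with $O(n^4)$ boxes to inspect at each.

For (iii), if $\hat u\ne u$ then some edge at $u$ lies in a window. Proposition~\ref{prop:flow} then gives $X_{u,v}\cong\{g_{pq}=0\}\times\mathbb A^1$. Conversely, if $X_{u,v}\cong Y\times\mathbb A^1$, then an automorphism moves $u$ to another point. That point lies in some $X_w^\circ$ with $w>u$, and $P_{w,v}=P_{u,v}$.
\end{proof}

\subsection{Extension to other types}
Theorem~\ref{thm:main} fails in type $B_2$, where a Schubert variety can be rationally smooth and singular. In types $D$ and $E$, the smoothness assertion for $w=v$ is Peterson's theorem \cite{CK}. We do not know whether the full statement holds in those types. Theorem~\ref{thm:BB} and Definition~\ref{def:parallel} are available there, but windows and exchanges depend on rank functions and have no evident analogue.

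\end{document}
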